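# A short proof of the basis theorem for the primitives of the Hopf algebra of noncommutative symmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract**. Hazewinkel constructed primitives $P_\alpha$ of the Hopf algebra *NSymm* of noncommutative symmetric functions, one for each Lyndon word $\alpha$, and proved that they form a basis of Prim(*NSymm*) over the integers. We give a short proof that stays inside *NSymm* and quotes only two textbook facts about Lyndon words. All the arithmetic is in one orbit count, which shows that in any primitive the coefficient of $Z_{a_1}\cdots Z_{a_m}$ is divisible by $\gcd(a_1,\dots,a_m)$. The theorem extends to arbitrary Hall sets. An appendix derives the freeness of the algebra of quasisymmetric functions.

**MSCS**: 16T30, 05E05, 17B01

**Key words and key phrases**: noncommutative symmetric functions, primitive, Lyndon word, curve, divided power series, isobaric decomposition, Hall set, quasisymmetric functions.

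## 1. Introduction.

The noncommutative symmetric functions form the free ring

$$NSymm=\mathbf Z\langle Z_1,Z_2,\dots\rangle,\qquad \mu(Z_n)=\sum_{i+j=n}Z_i\otimes Z_j,\quad Z_0=1, \tag{1.1}$$

with comultiplication $\mu$, graded by giving $Z_n$ weight $n$. An element $P$ is *primitive* if $\mu(P)=1\otimes P+P\otimes 1$. Over the rationals the primitives form a free Lie algebra. Over the integers they do not, and Hazewinkel [3] described the group Prim(*NSymm*) by means of an explicit basis. We begin by recalling it.

A *word* is a finite sequence $\alpha=[a_1,\dots,a_m]$ of positive integers. It has length $\mathrm{lg}(\alpha)=m$ and weight $\mathrm{wt}(\alpha)=a_1+\dots+a_m$. Put $Z_\alpha=Z_{a_1}\cdots Z_{a_m}$ and $g(\alpha)=\gcd(a_1,\dots,a_m)$. We write $q\alpha=[qa_1,\dots,qa_m]$ whenever these entries are positive integers, and $*$ for concatenation. In the lexicographic order $<_{lex}$ a proper prefix of a word is smaller than the word. A nonempty word is *Lyndon* if it is lexicographically smaller than all its nonempty proper tails, and $LYN$ is the set of Lyndon words. The two facts to be quoted are these ([1], [7, Chapter 5], [8, Chapter 5]).

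(L1) If $\alpha\in LYN$ has length $>1$, and $\alpha=\alpha'*\alpha''$ with $\alpha''$ the lexicographically smallest nonempty proper tail, then $\alpha',\alpha''\in LYN$.

(L2) Every word is uniquely a concatenation $\lambda_1*\dots*\lambda_k$, $k\ge0$, of Lyndon words with $\lambda_1\ge_{lex}\dots\ge_{lex}\lambda_k$.

A power series $C$ over *NSymm*, in central variables and with constant term 1, is *group-like* if $\mu(C)=C\otimes C$. Here $\mu$ acts on coefficients and $C\otimes C$ means $(C\otimes1)(1\otimes C)$. Products and inverses of group-like series are group-like. A group-like series $d(t)=1+d(1)t+d(2)t^2+\cdots$ in one variable is a *curve*, or divided power series. The basic example is $Z(t)=\sum Z_nt^n$. The *Newton primitives* $P_n(d)$ of a curve are the coefficients of $d(t)^{-1}\,t\dot d(t)$, where the dot is $d/dt$. Explicitly,

$$P_n(d)=\sum_{r_1+\dots+r_k=n}(-1)^{k+1}r_k\,d(r_1)\cdots d(r_k),\qquad r_i\ge1. \tag{1.2}$$

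Let $J$ be the set of coprime pairs $(a,b)$ of positive integers, with a fixed total order. In [3] it is ordered by $a+b$ and then by $a$, but any order will do. Take two series $X(s)=1+\sum_{i\ge1}X_is^i$ and $Y(t)=1+\sum_{j\ge1}Y_jt^j$ whose coefficients are free noncommuting indeterminates. Polynomials $L_{u,v}(X,Y)$, $u,v\ge1$, are defined by the ordered product

$$X(s)^{-1}Y(t)^{-1}X(s)Y(t)=\prod_{(a,b)\in J}\bigl(1+L_{a,b}\,s^at^b+L_{2a,2b}\,s^{2a}t^{2b}+\cdots\bigr); \tag{1.3}$$

see section 2. Write $L_{u,v}(d,e)$ for the result of substituting $d(i)$ for $X_i$ and $e(j)$ for $Y_j$. For $\alpha\in LYN$ define recursively, with $\alpha=\alpha'*\alpha''$ as in (L1),

$$d_{[n]}(t)=Z(t),\qquad d_\alpha(t)=1+\sum_{i\ge1}L_{ia,ib}(d_{\alpha'},d_{\alpha''})\,t^i,\quad a=\frac{g(\alpha')}{g(\alpha)},\ \ b=\frac{g(\alpha'')}{g(\alpha)}, \tag{1.4}$$

and put

$$P_\alpha=P_{g(\alpha)}(d_\alpha). \tag{1.5}$$

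The main theorem of [3] is the following.

**Theorem A**. The $P_\alpha$, $\alpha\in LYN$, are a basis of the Abelian group Prim(*NSymm*).

The proof below compares two numbers. The smallest term of $P_\alpha$ is $g(\alpha)Z_\alpha$. On the other hand, the coefficient of $Z_\alpha$ in *every* primitive is a multiple of $g(\alpha)$. So when a primitive is expanded in the $P_\alpha$, no denominator can appear.

The other two results of [3] are recovered in the appendix. They are not used for Theorem A.

**Theorem B**. Each $P_\alpha$ is the first term of a curve. The graded dual *QSymm* of *NSymm*, the algebra of quasisymmetric functions, is a polynomial ring over $\mathbf Z$.

**Acknowledgements and earlier work**. I know two earlier proofs of Theorem A. The one in [3] obtains the rank of Prim(*NSymm*) from the theory of free Lie algebras. It then shows that the $d_\alpha$ are compatible with the Verschiebung endomorphisms $\mathbf V_r$, computes $\mathbf V_rP_\alpha$, and proves purity one prime at a time by induction on weight, with the help of *QSymm*. A much shorter proof is announced in [5, §4] and discussed in [5, §5]. That route passes through the $\lambda$-ring structure of *QSymm* and the explicit polynomial generators of [4]. Ditters had observed that a closely related set of generators pairs triangularly with the $P_\alpha$, with $\pm1$ on the diagonal (see the acknowledgement in [4]).

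The present proof uses no quasisymmetric functions, and so no $\lambda$-operations or polynomial generators. It also needs no Verschiebung, no reduction to primes and no rank formula for free Lie algebras.

Several ingredients are not mine.

- The decomposition (1.3) is due to Shay and Ditters, and [3] credits Shay with essentially the same description of the primitives. The induction on bidegree in [3] is replaced here by an appeal to uniqueness, a standard device for factorizations.
- Proposition 3.1 and its proof follow [3, 4.10 and 4.12].
- The statement of Lemma 3.3 is contained in [3, 4.29], where it is a *consequence* of Theorem A. Rotating the rows of a matrix occurs, for a prime number of rows, in [3, 4.21]. The point here is that the count works directly for any number of rows, as in the classical necklace congruences, and can therefore come first.
- The first half of 3.5 is the usual Poincaré–Birkhoff–Witt argument.
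- The curves in the appendix are those of [3, 3.22], and the map used there is dual to the one in the appendix of [3]. For other proofs that *QSymm* is free see [2, 4, 6].

## 2. Curves and isobaric decomposition.

2.1. **Lemma**. If $d$ is a curve, the $P_n(d)$ are primitive.

Proof. Let $p=d^{-1}t\dot d$. Differentiating $\mu(d)=d\otimes d$ gives

$$\mu(p)=(d^{-1}\otimes d^{-1})(t\dot d\otimes d+d\otimes t\dot d)=p\otimes1+1\otimes p.\qquad\square$$

2.2. **Lemma** (isobaric decomposition). Let $A$ be a ring and let $C=1+\sum_{u,v\ge1}C_{u,v}s^ut^v\in A[[s,t]]$.

(i) There are unique elements $f_{u,v}\in A$, $u,v\ge1$, such that

$$C=\prod_{(a,b)\in J}F_{a,b}(s^at^b),\qquad F_{a,b}(t)=1+f_{a,b}t+f_{2a,2b}t^2+\cdots.$$

(ii) If $A=NSymm$ and $C$ is group-like, then every $F_{a,b}$ is a curve.

Proof. The product makes sense because only finitely many factors differ from 1 below any given degree. Each pair $(u,v)$ is a multiple of exactly one element of $J$, its *direction*. Comparing coefficients of $s^ut^v$ turns the required identity into

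$$f_{u,v}=C_{u,v}-\sum f_{u_1,v_1}\cdots f_{u_k,v_k}. \tag{2.3}$$

The sum is over $k\ge2$ and over pairs $(u_j,v_j)$ of strictly increasing directions that add up to $(u,v)$. This is a recursion on $u+v$, which proves (i).

For (ii), observe that

$$\mu(C)=\prod\mu(F_{a,b})(s^at^b),\qquad C\otimes C=\prod(F_{a,b}\otimes F_{a,b})(s^at^b)$$

are two decompositions of the same series over the ring $A\otimes A$. By (i), $\mu(F_{a,b})=F_{a,b}\otimes F_{a,b}$. $\square$

The left hand side of (1.3) equals $1+X(s)^{-1}Y(t)^{-1}[X(s),Y(t)]$. So Lemma 2.2 applies to it and defines the $L_{u,v}$. Its coefficient $C_{u,v}$ has weight $u$ in $X$ and weight $v$ in $Y$, and is $[X_u,Y_v]$ plus monomials of length $\ge3$. By induction, (2.3) passes these properties on:

$$L_{u,v}=[X_u,Y_v]+(\text{monomials of length}\ge3),\quad\text{of weight $u$ in $X$ and $v$ in $Y$.} \tag{2.4}$$

Substituting two curves $d,e$ in (1.3) gives the decomposition of the group-like series $d(s)^{-1}e(t)^{-1}d(s)e(t)$. Hence, by Lemma 2.2 (ii) and induction on length, every $d_\alpha$ is a curve. By Lemma 2.1 every $P_\alpha$ is primitive.

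## 3. The primitives of *NSymm*.

Order all words by length, and words of equal length lexicographically. Unqualified comparisons of words refer to this order. The notation

$$x=cZ_\alpha+\cdots$$

means that $x$ is homogeneous of weight $\mathrm{wt}(\alpha)$ and that $x-cZ_\alpha$ involves only words larger than $\alpha$. The order is compatible with concatenation, so

$$(cZ_\alpha+\cdots)(c'Z_\beta+\cdots)=cc'Z_{\alpha*\beta}+\cdots.$$

3.1. **Proposition**. For $\alpha\in LYN$, $g=g(\alpha)$ and $i\ge1$,

$$d_\alpha(i)=Z_{(i/g)\alpha}+\cdots,\qquad P_\alpha=gZ_\alpha+\cdots. \tag{3.2}$$

Proof. The first formula is clear in length 1. For larger length put $q=i/g$, $u=qg(\alpha')$, $v=qg(\alpha'')$, so that $d_\alpha(i)=L_{u,v}(d_{\alpha'},d_{\alpha''})$. By induction and (2.4), this is homogeneous of weight $q\,\mathrm{wt}(\alpha)$. A monomial of length $\ge3$ in $L_{u,v}$ contains an $X$, a $Y$ and a further letter, so it contributes only words longer than $\alpha$. What remains is

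$$[d_{\alpha'}(u),d_{\alpha''}(v)]=[\,Z_{q\alpha'}+\cdots,\ Z_{q\alpha''}+\cdots\,]=Z_{q\alpha}+\cdots,$$

the last step because $\alpha<_{lex}\alpha''<_{lex}\alpha''*\alpha'$.

By (1.2), $P_\alpha$ is $g\,d_\alpha(g)$ plus products of two or more coefficients of $d_\alpha$. These products have weight $\mathrm{wt}(\alpha)$ and involve only words longer than $\alpha$. This gives the second formula. $\square$

3.3. **Lemma**. Let $P=\sum_\beta p(\beta)Z_\beta$ be a primitive of *NSymm*. Then $r$ divides $p(r\gamma)$ for every $r\ge1$ and every nonempty word $\gamma$.

Proof. Use induction on $r$, for all $\gamma$ at once. The case $r=1$ is trivial, so let $r\ge2$. Let $\mu_r$ be the iterated comultiplication with values in $NSymm^{\otimes r}$. By (1.1), $\mu_r(Z_\beta)$ has one term for each matrix of nonnegative integers with $r$ rows and column sums $\beta$. That term is the tensor product of the monomials spelled by the rows, with $Z_0=1$.

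Since $P$ is primitive, every term of $\mu_r(P)$ has a tensor factor 1. So the coefficient of $Z_\gamma\otimes\dots\otimes Z_\gamma$ vanishes:

$$\sum_M p(\sigma(M))=0. \tag{3.4}$$

Here $M$ runs over the finitely many matrices with $r$ rows and no zero column in which each row is $\gamma$ with zeros inserted, and $\sigma(M)$ is the word of column sums.

Let the cyclic group of order $r$ rotate the rows. This does not change $\sigma(M)$. A matrix in an orbit of size $k$ consists of a block of $k$ rows repeated $r/k$ times, so all its column sums are divisible by $r/k$. If $k>1$, the induction hypothesis says that $r/k$ divides $p(\sigma(M))$. The contribution $k\,p(\sigma(M))$ of that orbit to (3.4) is then a multiple of $r$.

There is just one orbit of size 1, the matrix with all rows equal to $\gamma$, and it contributes $p(r\gamma)$. Hence $p(r\gamma)$ is a multiple of $r$ too. $\square$

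3.5. **Proof of Theorem A**. For a word $\beta=\lambda_1*\dots*\lambda_k$, factored as in (L2), put $\Pi_\beta=P_{\lambda_1}\cdots P_{\lambda_k}$. By (3.2),

$$\Pi_\beta=g(\lambda_1)\cdots g(\lambda_k)Z_\beta+\cdots.$$

There are finitely many words of each weight, so the $\Pi_\beta$ form a basis of $NSymm\otimes\mathbf Q$. In particular the $P_\alpha$ are linearly independent.

Let $P\in\mathrm{Prim}(NSymm)$ and write $P=\sum c_\beta\Pi_\beta$ with rational $c_\beta$. Its constant term is zero. Expand

$$\mu(\Pi_\beta)=\prod_{j=1}^k(P_{\lambda_j}\otimes1+1\otimes P_{\lambda_j}).$$

The result is a sum of basis tensors $\Pi_\gamma\otimes\Pi_\delta$, in which the Lyndon factors of $\gamma$ and $\delta$ together are those of $\beta$. Thus a given basis tensor arises from only one $\beta$. If $k\ge2$, the coefficient of $\Pi_{\lambda_1}\otimes\Pi_{\lambda_2*\dots*\lambda_k}$ in $\mu(P)$ is therefore a positive multiple of $c_\beta$. It vanishes because $P$ is primitive. Hence

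$$P=\sum_{\alpha\in LYN}c_\alpha P_\alpha .$$

Suppose that some $c_\alpha$ is not an integer. Subtract from $P$ all the terms whose coefficients are integers. The result is still a primitive of *NSymm*. Let $\alpha$ be the smallest index left in the sum. By (3.2), the coefficient of $Z_\alpha$ in this primitive is $c_\alpha g(\alpha)$. By Lemma 3.3 it is a multiple of $g(\alpha)$. So $c_\alpha$ is an integer, a contradiction. $\square$

This completes the proof. We add an extension that is anticipated in the acknowledgements of [3].

Let $\tau$ be any fully bracketed nonempty word. Formulas (1.4) and (1.5), applied to the outermost splitting $\tau=(\tau',\tau'')$, define a curve $d_\tau$ and a primitive $P_\tau$. Let $Q_\tau$ be the iterated commutator of the $Z_n$ that $\tau$ describes.

3.6. **Corollary**. Let $T$ be a set of bracketed words such that the $Q_\tau$, $\tau\in T$, are a $\mathbf Z$-basis of the Lie ring generated by the $Z_n$; for instance a Hall set [8, Chapter 4]. Then the $P_\tau$, $\tau\in T$, are a basis of Prim(*NSymm*).

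Proof. The induction in Proposition 3.1, without its lexicographic step, gives $d_\tau(i)\equiv Q_{(i/g(\tau))\tau}$ and $P_\tau\equiv g(\tau)Q_\tau$ modulo words longer than $\tau$. It also shows that $P_\tau$ is homogeneous. Linear independence follows.

By Theorem A, the part of least length of a nonzero homogeneous primitive is an integer combination of elements $g(\alpha)Q_\alpha$, with $\alpha\in LYN$ bracketed according to (L1). Each $Q_\alpha$ is an integer combination of $Q_\tau$, $\tau\in T$, where $\tau$ has the same letters as $\alpha$, so that $g(\tau)=g(\alpha)$. The part of least length can therefore be removed by subtracting an integer combination of the $P_\tau$. Lengths are bounded by the weight, so repeating this leads to zero. $\square$

## Appendix

A.1. *Curves over the $P_\alpha$.* We show that there is a curve $c_\alpha$ with $c_\alpha(1)=P_\alpha$ and with $c_\alpha(k)$ homogeneous of weight $k\,\mathrm{wt}(\alpha)$.

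Let $d=d_\alpha$ and $g=g(\alpha)$. If $g=1$, take $c_\alpha=d$. Otherwise consider

$$C=d(s)^{-1}d(t)^{-1}d(s+t).$$

This series is group-like and becomes 1 when $s=0$ or $t=0$, so Lemma 2.2 applies. Take $c_\alpha=F_{1,g-1}$. The coefficient of $s$ in $C$ is

$$d(t)^{-1}\dot d(t)-d(1)=\sum_{n\ge2}P_n(d)\,t^{n-1},$$

and the sum in (2.3) is empty when $u=1$. Hence $c_\alpha(1)=P_g(d)=P_\alpha$. Finally, $C_{u,v}$ is homogeneous of weight $(u+v)\mathrm{wt}(\alpha)/g$, and by (2.3) so is $f_{u,v}$. $\square$

A.2. *Proof of the freeness of QSymm.* Let $R=\mathbf Z[y_\alpha:\alpha\in LYN]$, with $y_\alpha$ of weight $\mathrm{wt}(\alpha)$. In any fixed order form the product

$$G=\prod_{\alpha\in LYN}c_\alpha(y_\alpha)=1+\sum_\alpha P_\alpha y_\alpha+(\text{terms of degree}\ge2\text{ in the }y_\alpha).$$

It is group-like, and the multiplication of *QSymm* is dual to $\mu$. So $\varphi(h)=\langle G,h\rangle$ defines a homomorphism of graded rings $\varphi:QSymm\to R$.

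The primitives of weight $n$ are the kernel of a homomorphism between free Abelian groups of finite rank, so they form a direct summand of $NSymm_n$. By Theorem A there are therefore elements $h_\alpha\in QSymm$ of weight $\mathrm{wt}(\alpha)$ with $\langle P_\beta,h_\alpha\rangle=\delta_{\alpha\beta}$. Then $\varphi(h_\alpha)$ is $y_\alpha$ plus a polynomial in variables of smaller weight. By induction on weight, $\varphi$ is surjective.

By (L2), $R$ has as many monomials of weight $n$ as there are words of weight $n$. In each weight, then, $\varphi$ is a surjection between free Abelian groups of the same finite rank. It is an isomorphism, and Theorem B is proved. $\square$

## References

[1] K. T. Chen, R. H. Fox, R. C. Lyndon, *Free differential calculus IV*, Ann. of Math. **68** (1958), 81–95.

[2] M. Hazewinkel, *The algebra of quasi-symmetric functions is free over the integers*, Adv. Math. **164** (2001), 283–300.

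[3] M. Hazewinkel, *The primitives of the Hopf algebra of noncommutative symmetric functions*, São Paulo J. Math. Sci. **1** (2007), 175–203. Numbering follows arXiv:math/0410365.

[4] M. Hazewinkel, *Explicit polynomial generators for the ring of quasisymmetric functions over the integers*, arXiv:math/0410366.

[5] M. Hazewinkel, *Symmetric functions, noncommutative symmetric functions and quasisymmetric functions II*, arXiv:math/0410470.

[6] A. Baker, B. Richter, *Quasisymmetric functions from a topological point of view*, arXiv:math/0605743.

[7] M. Lothaire, *Combinatorics on Words*, Addison-Wesley, 1983.

[8] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
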